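\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Prob}{Prob}
\newcommand{\F}{\mathbb F}
\title{Characters with few zeros and roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Thompson proved that an irreducible character of a finite group is zero or a root of unity on more than a third of the elements. Miller conjectured that this always happens on at least half of the elements. We disprove the conjecture. The Galois average of the norm of a character gives a lower bound for this proportion, and we show that the bound is approached by characters of extensions with solvable kernel. It follows that the proportion can be less than $0.4016$. For groups whose only non-abelian composition factor is one copy of $A_5$, the best constant is exactly $5/12$. We also give a counterexample of degree $12$ for a group of order $69120$.
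\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Theorem~\ref{thm:main} starts from one irreducible character and produces characters of larger groups that are seldom zero or a root of unity. Its application uses a count resembling an argument of Dong and Palcoux \cite[Theorem~1.1]{DP}. They find an arithmetic lower bound for each nonzero entry in a column of a modular $S$-matrix, and insert all these bounds into the Galois average of the norm of the column. A candidate category is excluded when the total is too large. We keep a similar account for a row of a character table, and look for rows in which the bounds use up the norm exactly. Part of the norm of such a row is spent on roots of unity. The new ingredient is a construction that exchanges two roots of unity for one zero and one value that is neither, while leaving almost all the other values alone.

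All groups are finite and all characters are complex. For a cyclotomic integer $\alpha$, let $M(\alpha)$ be the mean of $|\sigma(\alpha)|^2$ over the Galois group of a cyclotomic field containing $\alpha$. We call $\alpha$ \emph{large} if it is neither zero nor a root of unity. For $\psi\in\Irr(H)$ put
\[
 \theta(\psi)=\frac{|\{h\in H:\psi(h)\text{ is not large}\}|}{|H|},
 \qquad
 \delta(\psi)=\frac1{|H|}\sum_{\psi(h)\text{ large}}\bigl(2-M(\psi(h))\bigr),
\]
and let $\theta(H)$ be the minimum of $\theta(\psi)$ over $\Irr(H)$.

\begin{theorem}\label{thm:main}
Let $\psi$ be an irreducible character of a group $H$. Then
\begin{equation}\label{eq:lower}
 \theta(\psi)\geq\frac{1-\delta(\psi)}2 .
\end{equation}
For every $\varepsilon>0$ there are a group $G$, a surjection $G\to H$ with solvable kernel, and $\chi\in\Irr(G)$ such that
\begin{equation}\label{eq:upper}
 \theta(\chi)\leq\frac{1-\delta(\psi)}2+\varepsilon .
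\end{equation}
In particular, as $G$ ranges over all groups and $\psi$ over all irreducible characters of all groups,
\begin{equation}\label{eq:inf}
 \inf_G\theta(G)=\frac12-\frac12\sup_\psi\delta(\psi).
\end{equation}
\end{theorem}

The difference between the two sides of \eqref{eq:lower} is half the proportion of elements on which $\psi$ is a root of unity. Thus \eqref{eq:upper} says that roots of unity contribute nothing to a universal lower bound beyond what the norm already accounts for.

Our application is to the best constant in a theorem of Thompson. Burnside showed that every nonlinear irreducible character has a zero. Using a theorem of Siegel \cite{Sie}, Thompson showed that $\theta(G)>1/3$ for every $G$ \cite[Problem~3.15]{Isa}, and Gallagher proved an analogue for the columns indexed by classes of more than average size \cite{Gal}. Miller asked for the infimum of $\theta(G)$ and conjectured that $\theta(G)\geq1/2$ always holds \cite[Question~1 and Conjecture~1]{Mil}. He verified this for nilpotent groups, groups of order less than $2^9$, alternating groups, the groups $L_2(q)$, the Suzuki and small Ree groups, the sporadic groups, and the simple groups of order at most $10^9$. Certain dihedral groups attain $1/2$, and the Suzuki groups approach it. To our knowledge no smaller value has been recorded. By \eqref{eq:inf}, the conjecture would force $\delta(\psi)\leq0$ for every $\psi$. This fails for a character of degree $8$ of a covering group of $L_3(4)$.

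\begin{corollary}\label{cor:false}
There are groups $G$ with $\theta(G)<1/2$. More precisely,
\[
 \inf_G\theta(G)\leq\frac{1619}{4032}<0.4016 .
\]
\end{corollary}

The inequality $\delta(\psi)\le0$ already fails for the characters of degree $2$ of $SL_2(5)$. In that case we can also prove the matching lower bound.

\begin{corollary}\label{cor:A5}
Let $G$ range over the groups that have exactly one non-abelian composition factor, counted with multiplicity, and in which this factor is $A_5$. Then $\inf_G\theta(G)=5/12$.
\end{corollary}

The groups supplied by Theorem~\ref{thm:main} are enormous. In \S\ref{sec:small} we give a group of order $69120$ with $\theta(G)\leq511/1152<0.444$. That example does not depend on \S\ref{sec:proof}. No computer calculation is used in the paper.

We do not determine the infimum in \eqref{eq:inf}, and we do not know whether $1619/4032$ is its value. Miller also made conjectures about columns and about simple groups \cite[Conjectures~1 and~2]{Mil}, which we do not address.

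\section{Arithmetic preliminaries}\label{sec:prelim}

Let $\alpha$ be a nonzero cyclotomic integer. Complex conjugation is central in the Galois group, so $|\sigma(\alpha)|^2=\sigma(|\alpha|^2)$ for every $\sigma$. Hence $M(\alpha)$ is the mean of the conjugates of the totally positive algebraic integer $|\alpha|^2$. If $|\alpha|=1$, then $\alpha$ is a root of unity by Kronecker's theorem. Siegel proved that the conjugates of a totally positive algebraic integer other than $1$ have mean at least $3/2$ \cite[Theorem~III]{Sie}. Therefore
\begin{equation}\label{eq:siegel}
 M(\alpha)=1\ \text{ if $\alpha$ is a root of unity},\qquad
 M(\alpha)\geq\tfrac32\ \text{ if $\alpha$ is large}.
\end{equation}
The following congruence argument is standard, and is also used in \cite[\S2]{Mil}.

\begin{lemma}\label{lem:cong}
Let $p$ be a prime and let $\alpha$ be a sum of $d$ roots of unity of $p$-power order. If $p\nmid d$, then $\alpha\ne0$. If $p=5$ and $d\equiv\pm2\pmod5$, then $\alpha$ is large.
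\end{lemma}
\begin{proof}
Choose a root of unity $\zeta$ of $p$-power order of which all the terms are powers. The ring homomorphism $\mathbb Z[\zeta]\to\F_p$ with $\zeta\mapsto1$ sends $\alpha$ to $d$. The roots of unity in $\mathbb Z[\zeta]$ are the numbers $\pm\zeta^i$, and it sends these to $\pm1$.
\end{proof}

For a complex number $z$, set $w(z)=0$ if $z=0$, set $w(z)=1/2$ if $|z|=1$, and set $w(z)=1$ otherwise. For $\psi\in\Irr(H)$ let $W(\psi)$ be the mean of $w(\psi(h))$ over $H$. If $\psi$ is large on a proportion $b$ of $H$ and is a root of unity on a proportion $u$, then $W(\psi)=b+u/2$.

\begin{lemma}\label{lem:norm}
For $\psi\in\Irr(H)$ we have
\begin{equation}\label{eq:norm}
 \sum_{h\in H}M(\psi(h))=|H|
 \qquad\text{and}\qquad
 W(\psi)=\frac{1+\delta(\psi)}2 .
\end{equation}
\end{lemma}
\begin{proof}
The first identity is the Galois average of $\sum_h|\psi(h)|^2=|H|$. It gives $u=1-|H|^{-1}\sum M(\psi(h))$, where the sum is over the $h$ with $\psi(h)$ large. Substituting this in $b+u/2$ gives the second.
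\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Call a subset $U$ of a group $H$ \emph{rational} if it is closed under conjugation and contains every generator of $\langle h\rangle$ whenever it contains $h$. Write $1_U$ for its indicator function. By a \emph{cover} of $H$ we mean a surjective homomorphism $\pi\colon K\to H$ with solvable kernel. A composite of covers is a cover. The theorem rests on the following statement about fixed spaces, in which all modules are finite.

\begin{proposition}\label{prop:fixed}
Let $U$ be a rational subset of $H$ and let $\varepsilon>0$. There are a cover $\pi\colon K\to H$ and an $\F_2K$-module $V$ such that
\[
 \dim C_V(g)=1_U(\pi(g))
\]
for all but at most $\varepsilon|K|$ elements $g\in K$.
\end{proposition}

We build $V$ in many small steps, in the manner of R\"odl's nibble \cite{Rod}. Each step gives a fixed vector to a small share of the elements that still need one.

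\begin{lemma}\label{lem:step}
Let $U$ be a rational subset of $H$, let $0<\rho\leq1/2$ and let $\eta>0$. There are a cover $\pi\colon K\to H$ and an $\F_2K$-module $V$ with the following property. Fix $h\in H$, choose $g$ uniformly in $\pi^{-1}(h)$, and put $f=\dim C_V(g)$.
\begin{enumerate}
\item If $h\notin U$, then $\Prob(f\geq1)\leq\eta$.
\item If $h\in U$, then $\Prob(f\geq1)\geq\rho/4$ and $\Prob(f\geq2)\leq\rho^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $n=|H|$ and choose a prime $\ell>n$ so large that
\begin{equation}\label{eq:ell}
 \frac n\ell+\frac{n^2\ell^{2n}}{2^\ell-1}\leq\min\Bigl(\eta,\frac{\rho^2}4\Bigr).
\end{equation}
Let $T=\F_\ell H$ be the regular module and let $J=T\rtimes H$, a group of order $n\ell^n$.

\smallskip\noindent\textit{Generic elements.}
Let $y=th$ with $t$ uniform in $T$. The element $y^n$ lies in $T$, and in additive notation it equals $(1+h+\dots+h^{n-1})t$. Since $\ell\nmid n$, it is uniformly distributed in $C_T(h)$. Call $y$ \emph{generic} if $y^n\ne1$ and $C_H(y^n)=\langle h\rangle$. A subgroup $H_0\leq H$ has $\dim C_T(H_0)=|H:H_0|$. So $y$ is generic unless $y^n$ lies in one of at most $n$ proper subspaces of $C_T(h)$, namely $0$ and the spaces $C_T(\langle h,h'\rangle)$ with $h'\notin\langle h\rangle$. Thus $y$ is generic with probability at least $1-n/\ell$. A generic $y$ has order $\ell\,|\langle h\rangle|$, and $\langle y^n\rangle$ is the only subgroup of order $\ell$ in $\langle y\rangle$.

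Consider the subgroups $L\leq T$ of order $\ell$ for which $C_H(L)$ is generated by an element of $U$. Let $\mathcal L$ contain one of them from each $J$-conjugacy class. Since $U$ is rational, for generic $y$ the subgroup $\langle y^n\rangle$ is conjugate to a member of $\mathcal L$ if and only if $h\in U$.

\smallskip\noindent\textit{The module.}
For $L\in\mathcal L$ define the positive integer
\[
 m_L=\frac{|N_J(L)|}{\ell\,|C_H(L)|}.
\]
The product of $1-1/p$ over the primes $p>\ell$ tends to zero, and each factor is at least $1/2$. Hence there is a product $k_L$ of distinct primes greater than $\ell$ such that $q_L=\varphi(k_L)/k_L$ satisfies
\begin{equation}\label{eq:rate}
 \rho/2\leq m_Lq_L\leq\rho .
\end{equation}
Let $F_L$ be the field of degree $\ell k_L$ over $\F_2$. We identify $L$ with the subgroup of order $\ell$ of its cyclic Galois group, and write $\Gamma_L$ for the subgroup of order $k_L$. The maps $z\mapsto a\,\tau(z)$, with $a\in F_L^\times$ and $\tau\in\Gamma_L$, form a solvable group $\Lambda_L$ of $\F_2$-linear automorphisms of $F_L$. It is normalized by $L$.

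The induced module $V_L=\F_2J\otimes_{\F_2L}F_L$ is the direct sum of the spaces $x\otimes F_L$, one for each coset $xL\in J/L$. Let $B_L\leq GL(V_L)$ be the direct product of copies of $\Lambda_L$, one acting on each summand. Because $L$ normalizes $\Lambda_L$, these copies do not depend on the coset representatives, and $J$ permutes them by conjugation. Put
\[
 B=\prod_{L\in\mathcal L}B_L,\qquad K=B\rtimes J,\qquad V=\bigoplus_{L\in\mathcal L}V_L .
\]
The natural map $K\to H$ is a cover, and $K$ acts on $V$.

\smallskip\noindent\textit{Fixed vectors.}
Fix $y\in J$ and let $g=by$ with $b$ uniform in $B$. Consider a cycle $c$ of $y$ on one of the sets $J/L$, of length $r$ and passing through $xL$. Put $y_c=x^{-1}y^rx\in L$. The fixed vectors of $g$ supported on $c$ correspond bijectively and linearly to the fixed vectors of $g^r$ on $x\otimes F_L$. On this copy of $F_L$ the element $g^r$ acts by a uniformly distributed element of the coset $\Lambda_Ly_c$. That is, it acts by
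\[
 z\longmapsto a\,\sigma(z),\qquad \sigma=\tau y_c,
\]
with $a\in F_L^\times$ and $\tau\in\Gamma_L$ uniform and independent. Different cycles involve different components of $b$, so they are independent of one another.

Let the fixed field of $\sigma$ have $2^d$ elements. A nonzero $z$ is fixed if and only if $a=z/\sigma(z)$. The homomorphism $z\mapsto z/\sigma(z)$ of $F_L^\times$ has kernel of order $2^d-1$. Hence, for given $\sigma$, the fixed space has dimension $d$ with probability $1/(2^d-1)$, and is zero otherwise. Call $c$ \emph{active} if $d=1$. This happens exactly when $y_c\ne1$ and $\tau$ generates $\Gamma_L$. An active cycle always contributes $1$ to $f$. For any other cycle $d$ is a divisor of $\ell k_L$ greater than $1$, so $d\geq\ell$. There are at most $|J|^2$ cycles in all. Consequently $f$ equals the number $X$ of active cycles, except with probability at most $|J|^2/(2^\ell-1)$.

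Now suppose that $y$ is generic with image $h$. The element $y^r$ generates $\langle y\rangle\cap xLx^{-1}$, so $y_c\ne1$ if and only if $xLx^{-1}=\langle y^n\rangle$. If $h\notin U$ this never happens, and $X=0$. If $h\in U$ it happens for exactly one $L\in\mathcal L$, and for $|N_J(L)|/\ell$ cosets $xL$. These cosets fall into cycles of length $|\langle h\rangle|=|C_H(L)|$, so they form $m_L$ cycles. Thus $X$ is binomial with parameters $m_L$ and $q_L$. By \eqref{eq:rate},
\[
 \Prob(X\geq1)\geq m_Lq_L-\tfrac12(m_Lq_L)^2\geq\tfrac38\rho,
 \qquad
 \Prob(X\geq2)\leq\tfrac12\rho^2 .
\]
Finally let $y$ be uniform over $h$. By \eqref{eq:ell}, the probability that $y$ is not generic or that $f\ne X$ is at most $\min(\eta,\rho^2/4)$. Since $\rho^2/4\leq\rho/8$, both assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
Fix $\rho$ and $\eta$ as in the lemma. We construct covers $\pi_i\colon K_i\to H$ and modules $V_i$, starting with $K_0=H$ and $V_0=0$. Define
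\[
 U_i=\{g\in K_i:\pi_i(g)\in U,\ C_{V_i}(g)=0\},\qquad
 E_i=\{g\in K_i:\dim C_{V_i}(g)>1_U(\pi_i(g))\}.
\]
Outside $U_i\cup E_i$ the fixed space has the required dimension. Let $u_i$ and $e_i$ be the proportions of $K_i$ occupied by these two sets, so that $e_0=0$.

The space $C_{V_i}(g)$ depends only on $\langle g\rangle$, so $U_i$ is a rational subset of $K_i$. Apply Lemma~\ref{lem:step} to $K_i$ and $U_i$. This gives a cover $K_{i+1}\to K_i$ and a module $V'$. Put $V_{i+1}=V_i\oplus V'$.

An element of $U_{i+1}$ lies over $U_i$ and has no nonzero fixed vector in $V'$. An element of $E_{i+1}$ lies over $E_i$, or lies over $U_i$ and fixes a plane in $V'$, or lies over the complement of $U_i$ and fixes a nonzero vector of $V'$. Therefore
\[
 u_{i+1}\leq(1-\rho/4)u_i,\qquad e_{i+1}\leq e_i+\rho^2u_i+\eta .
\]
Since $\sum_iu_i\leq4/\rho$, after $s$ steps we have
\[
 u_s+e_s\leq(1-\rho/4)^s+4\rho+s\eta .
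\]
Choosing first $\rho$, then $s$ and then $\eta$, we make this smaller than $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With $b$ and $u$ as in \S\ref{sec:prelim}, we have $\theta(\psi)=1-b\geq1-W(\psi)$. So \eqref{eq:lower} follows from Lemma~\ref{lem:norm}.

For \eqref{eq:upper}, let $U$ be the set of $h\in H$ for which $\psi(h)$ is a root of unity. It is rational, because the values of $\psi$ on the generators of $\langle h\rangle$ are Galois conjugate. Take $\pi\colon K\to H$ and $V$ from Proposition~\ref{prop:fixed}. The group $V\rtimes K$ permutes the set $V$ by $(v,g)x=v+gx$. Let $A$ be the group of functions from $V$ to the fifth roots of unity, and put
\[
 G=A\rtimes(V\rtimes K).
\]
The natural map $G\to H$ is a cover.

Let $R$ be a representation of $K$ on a space $Y$ with character $\psi\circ\pi$. Let $G$ act on a direct sum of copies $Y_x$ of $Y$, indexed by $x\in V$, as follows. An element $a\in A$ multiplies $Y_x$ by $a(x)$, and $(v,g)$ maps $Y_x$ to $Y_{v+gx}$ by $R(g)$. The spaces $Y_x$ are the isotypic components for $A$. They are permuted transitively, and $K$ acts irreducibly on $Y_0$. So this representation is irreducible. Its character is
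\begin{equation}\label{eq:chi}
 \chi\bigl(a\,(v,g)\bigr)=\psi(\pi(g))\sum_{x\in V,\ x-gx=v}a(x).
\end{equation}

Suppose that $\dim C_V(g)=1_U(\pi(g))$. If $\psi(\pi(g))$ is large, then $C_V(g)=0$ and the sum in \eqref{eq:chi} has exactly one term. In that case $\chi$ is large for all $a$ and $v$. If $\psi(\pi(g))$ is a root of unity, then $|C_V(g)|=2$. The sum then has exactly two terms for half of the vectors $v$, and for these $\chi$ is large by Lemma~\ref{lem:cong}. It follows that $\chi$ is large on a proportion at least $b+u/2-\varepsilon=W(\psi)-\varepsilon$ of $G$. By Lemma~\ref{lem:norm} this is \eqref{eq:upper}. The two inequalities together give \eqref{eq:inf}.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Proof of Corollary~\ref{cor:false}}\label{sec:false}

The next lemma is a counterpart for characters of the bound in \cite[Theorem~1.1]{DP}. When it is tight, the degree and the element orders alone determine where the character is zero, a root of unity or large.

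\begin{lemma}\label{lem:tight}
Let $Z$ be a central subgroup of $H$, let $S=H/Z$, and let $\psi\in\Irr(H)$ have degree $d\equiv\pm2\pmod5$. Let $S_5$ be the set of non-identity $5$-elements of $S$. Let $S_*$ be the set of non-identity elements of $S$ whose order is a power of a prime not dividing $5d$. Then
\begin{equation}\label{eq:tight}
 d^2+\tfrac32|S_5|+|S_*|\leq|S|.
\end{equation}
If equality holds, then $\psi$ is large over $S_5\cup\{1\}$, is a root of unity over $S_*$, and vanishes elsewhere. In that case
\[
 \delta(\psi)=\frac{|S_5|/2+2-d^2}{|S|}.
\]
\end{lemma}
\begin{proof}
Multiplying $h$ by an element of $Z$ multiplies $\psi(h)$ by a root of unity. So $M(\psi(h))$ is a function on $S$, and by \eqref{eq:norm} its values add up to $|S|$. Its value at the identity is $d^2$. A $p$-element of $S$ lifts to a $p$-element $h$ of $H$, and $\psi(h)$ is then a sum of $d$ roots of unity of $p$-power order. By Lemma~\ref{lem:cong} and \eqref{eq:siegel}, the function is at least $3/2$ on $S_5$ and at least $1$ on $S_*$. This proves \eqref{eq:tight}. In the case of equality it is exactly $3/2$ on $S_5$, exactly $1$ on $S_*$, and zero on the remaining non-identity elements. The last assertions follow from \eqref{eq:siegel}.
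\end{proof}

The groups $2.A_5=SL_2(5)$, $3.A_6$ and $4_1.L_3(4)$ have irreducible characters of degrees $2$, $3$ and $8$, respectively \cite{Atlas}; for the last one see also \cite{HM}. The numbers of elements of each order are also given in \cite{Atlas}. For instance, $L_3(4)$ has $2240$ elements of order $3$, $8064$ of order $5$ and $5760$ of order $7$. In all three cases \eqref{eq:tight} is an equality, and we obtain the following table.
\[
\begin{array}{c|ccccc|cc}
 S&|S|&d&|S_5|&\text{orders in }S_*&|S_*|&\delta(\psi)&(1-\delta(\psi))/2\\ \hline
 A_5&60&2&24&3&20&1/6&5/12\\
 A_6&360&3&144&2,\,4&135&13/72&59/144\\
 L_3(4)&20160&8&8064&3,\,7&8000&397/2016&1619/4032
\end{array}
\]
Corollary~\ref{cor:false} is \eqref{eq:upper} applied to the last row. \qed

\subsection{Proof of Corollary~\ref{cor:A5}}\label{sec:A5}

The first row of the table and \eqref{eq:upper} show that the infimum is at most $5/12$. For the reverse inequality we use projective unitary representations, for which the absolute value of the trace is well defined. The following facts are known; the second goes back to Howe \cite{How} and Isaacs \cite{Isa73}.

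\begin{lemma}\label{lem:trace}
Let $\alpha$ be a projective unitary representation of $H$ whose restriction to a normal subgroup $N$ is irreducible.
\begin{enumerate}
\item The mean of $|\tr\alpha|^2$ over each coset of $N$ is $1$.
\item If $N$ is abelian and $P$ is its image in the projective unitary group, then $|\tr\alpha(h)|^2$ is $0$ or $|C_P(h)|$ for every $h\in H$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $|\tr\alpha|^2$ is the character of $H$ acting by conjugation on the matrix algebra. By Schur's lemma, averaging this action over $N$ gives the projection onto the scalars. Every element of $H$ fixes the scalars, which proves (1).

For (2), choose a unitary lift $\tilde x$ of each $x\in P$. Any two lifts commute up to a scalar. If $x\ne1$, Schur's lemma shows that this scalar is not always $1$, so $\tr\tilde x=0$. The lifts are therefore pairwise orthogonal for the trace form, and by irreducibility they form a basis of the matrix algebra. Conjugation by $\alpha(h)$ permutes the lines $\mathbb C\tilde x$. On the lines with $x\in C_P(h)$ it acts by scalars that form a linear character of $C_P(h)$. Its trace is the sum of the values of this character.
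\end{proof}

The function $w$ of \S\ref{sec:prelim} satisfies
\begin{equation}\label{eq:w}
 w\Bigl(\sum_iz_i\Bigr)\leq\sum_iw(z_i),
 \qquad
 w(zz')\leq|z'|^2\,w(z)\quad\text{if }|z'|^2\in\mathbb Z .
\end{equation}
Both hold because $1/2\leq w(z)\leq1$ for $z\ne0$. For a projective unitary representation $R$, let $W(R)$ be the mean of $w(\tr R)$. Recall that an irreducible $R$ is \emph{primitive} if it permutes no direct sum decomposition into two or more nonzero subspaces.

\begin{proposition}\label{prop:prim}
Suppose that $H$ has at most one non-abelian composition factor, counted with multiplicity, and that any such factor is $A_5$. Let $R$ be a primitive irreducible projective unitary representation of $H$. Then $W(R)\leq7/12$. If $H$ is solvable, then $|\tr R|^2$ takes integer values.
\end{proposition}
\begin{proof}
We use induction on $|H|$, the case $H=1$ being clear. Let $N$ be a minimal normal subgroup. By primitivity the restriction of $R$ to $N$ is isotypic. By Clifford's theorem \cite{Cli}, $R=\alpha\otimes\beta$, where $\alpha$ is a projective representation of $H$ that is irreducible on $N$, and $\beta$ is a projective representation of $H/N$. We may take both to be unitary. Since $R$ is irreducible and primitive, so is $\beta$.

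Suppose that $N$ is abelian. By Lemma~\ref{lem:trace}, $|\tr\alpha|^2$ takes integer values and has mean $1$ on each coset of $N$. Then \eqref{eq:w} gives $W(R)\leq W(\beta)$, and both assertions follow by induction.

Otherwise $N\cong A_5$ and $H/N$ is solvable. By induction $|\tr\beta|^2$ takes integer values, and its mean over $H/N$ is $1$. By \eqref{eq:w} it suffices to show that $w(\tr\alpha)$ has mean at most $7/12$ on every coset of $N$. Since $N$ is perfect and acts irreducibly, $C_H(N)$ acts by scalars in $\alpha$. So $|\tr\alpha|^2$ is a real character of $H/C_H(N)$, which is a subgroup of the symmetric group on five letters. Its values at elements of order $1$, $2$, $3$, $4$ or $6$ are therefore integers.

A coset of $N$ maps bijectively onto the odd permutations or onto the even permutations. In the first case $|\tr\alpha|^2$ is an integer on the whole coset. Thus $w(\tr\alpha)\leq|\tr\alpha|^2/2$ there, and the mean is at most $1/2$ by Lemma~\ref{lem:trace}. In the second case the mean is $W(\psi)$, where $\psi$ is the irreducible character of a central extension of $A_5$ defined by $\alpha|_N$. If $\psi(1)=1$, it is $1/2$. If $\psi(1)\geq2$, we bound the terms $2-M$ in $\delta(\psi)$, counting elements modulo the center. The identity contributes at most $-2$. Each of the $24$ elements of order $5$ contributes at most $1/2$, by \eqref{eq:siegel}. At any other element where $\psi$ is large, $|\psi|^2$ is an integer greater than $1$, so the contribution is not positive. Hence $\delta(\psi)\leq(12-2)/60=1/6$, and $W(\psi)\leq7/12$ by Lemma~\ref{lem:norm}.
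\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:A5}]
Let $G$ be as in the corollary and let $\chi\in\Irr(G)$. Then $\chi$ is induced from a primitive irreducible character $\psi$ of a subgroup $H$. The proper subgroups of $A_5$ are solvable, so Proposition~\ref{prop:prim} applies to $H$. Extend $\psi$ by zero outside $H$, so that $\chi(g)=\sum_{x\in G/H}\psi(x^{-1}gx)$. Apply the first inequality in \eqref{eq:w} and average over $g\in G$. This gives $W(\chi)\leq W(\psi)\leq7/12$, and hence $\theta(\chi)\geq1-W(\chi)\geq5/12$.
\end{proof}

\subsection{An example of degree 12}\label{sec:small}

For $A_6$, one step with a module of dimension four is enough to get below one half.

\begin{proposition}\label{prop:small}
There is a group of order $69120$ with an irreducible character of degree $12$ that is never a root of unity and vanishes on exactly $30660$ elements. For this character $\theta(\chi)=511/1152$.
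\end{proposition}
\begin{proof}
Let $E=4\circ2^{1+4}\leq SU(4)$ be the irreducible group of order $64$ generated by the scalar $i$ and the tensor products of two Pauli matrices. The quotient $P=E/Z(E)$ is a symplectic space of dimension $4$ over $\F_2$. The normalizer of $E$ in $SU(4)$ is an extension of $E$ by $Sp_4(2)$, acting naturally on $P$ \cite{BRW,Gri}. We identify $Sp_4(2)$ with the symmetric group on six letters in the usual way, so that the $15$ nonzero vectors of $P$ are permuted like the pairs of letters. Let $C$ be the preimage of $A_6$ in the normalizer. It has order $64\cdot360$.

Let $\psi$ be the character of degree $3$ of $3.A_6$ from \S\ref{sec:false}. Define
\[
 G=\{(x,y)\in C\times3.A_6: x\text{ and }y\text{ have the same image in }A_6\},
 \qquad
 \chi(x,y)=\tr(x)\,\psi(y).
\]
Then $|G|=69120$ and $\chi(1)=12$. By Lemma~\ref{lem:trace}(1), $|\tr x|^2$ has mean $1$ over each element of $A_6$. So $\chi$ has the same norm as $\psi$ and is irreducible. By both parts of the lemma, over $s\in A_6$ the function $|\tr x|^2$ equals $|C_P(s)|$ on a proportion $1/|C_P(s)|$ of the elements, and vanishes on the others.

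The permutations $(12)(34)$, $(1234)(56)$ and $(12345)$ fix three pairs, one pair and no pair of letters, respectively. Lemma~\ref{lem:tight} gives the nature of the values of $\psi$, which vanishes over the elements of order $3$. The other elements are as follows.
\[
\begin{array}{c|cccc}
 \text{order of }s&1&2&4&5\\ \hline
 \text{number of such }s&1&45&90&144\\
 |C_P(s)|&16&4&2&1\\
 \psi\text{ over }s&\text{large}&\text{root of unity}&\text{root of unity}&\text{large}
\end{array}
\]
Over the elements of order $1$, $2$ and $4$, the nonzero values of $|\chi|^2$ are $144$, $4$ and $2$. Over those of order $5$ we have $|\chi|=|\psi|\ne0,1$. Thus every nonzero value of $\chi$ is large, and the nonzero values occupy the proportion
\[
 \frac1{360}\Bigl(\frac1{16}+\frac{45}4+\frac{90}2+144\Bigr)=\frac{641}{1152}
\]
of $G$. The remaining $69120\cdot511/1152=30660$ elements are zeros.
\end{proof}

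\begin{thebibliography}{99}
\bibitem{BRW}
B.~Bolt, T.~G. Room and G.~E. Wall, On the Clifford collineation, transform and similarity groups I, II,
\emph{J. Austral. Math. Soc.} \textbf{2} (1961), 60--79 and 80--96.

\bibitem{Cli}
A.~H. Clifford, Representations induced in an invariant subgroup,
\emph{Ann. of Math.} (2) \textbf{38} (1937), 533--550.

\bibitem{Atlas}
J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and R.~A. Wilson,
\emph{Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.

\bibitem{DP}
J.~Dong and S.~Palcoux, A new criterion for integral modular categorification,
arXiv preprint (2025).

\bibitem{Gal}
P.~X. Gallagher, Degrees, class sizes and divisors of character values,
\emph{J. Group Theory} \textbf{15} (2012), 455--467.

\bibitem{Gri}
R.~L. Griess, Jr., Automorphisms of extra special groups and nonvanishing degree 2 cohomology,
\emph{Pacific J. Math.} \textbf{48} (1973), 403--422.

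\bibitem{HM}
G.~Hiss and G.~Malle, Low-dimensional representations of quasi-simple groups,
\emph{LMS J. Comput. Math.} \textbf{4} (2001), 22--63; corrigenda, \textbf{5} (2002), 95--126.

\bibitem{How}
R.~E. Howe, On the character of Weil's representation,
\emph{Trans. Amer. Math. Soc.} \textbf{177} (1973), 287--298.

\bibitem{Isa73}
I.~M. Isaacs, Characters of solvable and symplectic groups,
\emph{Amer. J. Math.} \textbf{95} (1973), 594--635.

\bibitem{Isa}
I.~M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, New York, 1976.

\bibitem{Mil}
A.~R. Miller, Zeros and roots of unity in character tables,
\href{https://arxiv.org/abs/2003.13238}{arXiv:2003.13238}.

\bibitem{Rod}
V.~R\"odl, On a packing and covering problem,
\emph{European J. Combin.} \textbf{6} (1985), 69--78.

\bibitem{Sie}
C.~L. Siegel, The trace of totally positive and real algebraic integers,
\emph{Ann. of Math.} (2) \textbf{46} (1945), 302--312.
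\end{thebibliography}
\end{document}
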